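\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\la}{\lambda}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\old}{\mathrm{old}}
\newcommand{\new}{\mathrm{new}}

\title{An exact runner removal theorem for Ariki--Koike algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dell'Arciprete's full runner removal theorem compares the $v$-decomposition numbers of Ariki--Koike algebras at quantum characteristics $e$ and $e+1$. It says that $G_{e+1}(\mu^{+k})=G_e(\mu)^{+k}$ when $\mu$ is $e$-multiregular and the inserted runners are long and increase quickly in length. We determine exactly when this identity holds, for every multipartition and for runners of arbitrary lengths. The criterion is an equality between integers read from the abacus by means of a bracketing rule and the Mullineux map.
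\end{abstract}

\maketitle

\section{Introduction}

The Iwahori--Hecke algebra of the symmetric group $\mathfrak S_n$ is the case $r=1$ of the Ariki--Koike algebra, a deformation of the group algebra of $C_r\wr\mathfrak S_n$ introduced in \cite{AK}. The Specht modules of this algebra are labelled by $r$-multipartitions, and a central problem is to find their composition factors. Over $\mathbb C$, at quantum characteristic $e$, Ariki's theorem \cite{A} gives the multiplicities as the values at $v=1$ of the \emph{$v$-decomposition numbers} $d_{\la\mu}(v)$. These are the coefficients of the canonical basis vectors
\[G_e(\mu)=\sum_\la d_{\la\mu}(v)\la\]
in a Fock space for $U_v(\widehat{\mathfrak{sl}}_e)$.

Runner removal theorems compare these polynomials for $e$ and $e+1$. For $r=1$, James and Mathas \cite{JM} added an empty runner to the abacus and Fayers \cite{F07} added a full one; Chuang and Miyachi \cite{CM} obtained related Morita equivalences. Fayers \cite{F09} later allowed a runner of any length, for pairs of partitions on which a certain statistic agrees, and connected this statistic with the Mullineux map.

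For general $r$, Dell'Arciprete \cite{D} defined a multipartition $\mu^{+k}$ by inserting into each component a runner whose length is governed by an integer $k_j$. She proved that
\begin{equation}\label{identity}
G_{e+1}(\mu^{+k})=G_e(\mu)^{+k}
\end{equation}
when $\mu$ is $e$-multiregular and
\begin{equation}\label{oldbound}
k_1\ge\mu^{(1)}_1,\qquad k_j-k_i\ge\mu^{(j)}_1+e-1+\sum_{i<t<j}|\mu^{(t)}|\quad(i<j).
\end{equation}
(See Remark \ref{firstineq} concerning the first inequality.) Dell'Arciprete and Putignano \cite{DP} proved the empty runner counterpart, and Qin \cite{Q} related these theorems to subdivision of KLR algebras. Iijima \cite{I} has a comparison of similar form in which a component, rather than a runner, is removed. The higher-level runner removal theorems just mentioned give sufficient conditions, and concern runners that are very long or very short.

In this paper we remove all hypotheses on $\mu$ and $k$ and give a necessary and sufficient condition for \eqref{identity}. Draw $\mu$ on the abacus with charges $e-k_1,\dots,e-k_r$. In Section \ref{sec:def} we define an integer $E(\mu)$, which is a weighted count of beads and gaps, and an integer $\Phi(\mu)$, found by pulling the components apart and sliding them back with a bracketing rule. We also define $\mu^*$: in each component delete groups of $e$ equal parts, apply the Mullineux map, and use the charges $k_1,\dots,k_r$.

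\begin{thm}[Theorem \ref{main}]\label{intro}
Let $e\ge2$ and $r\ge1$. For every $r$-multipartition $\mu$ and every $k\in\Z^r$ we have $\Phi(\mu)+\Phi(\mu^*)\le E(\mu)$, and the following are equivalent.
\begin{enumerate}
\item $G_{e+1}(\mu^{+k})=G_e(\mu)^{+k}$.
\item Every multipartition occurring in $G_{e+1}(\mu^{+k})$ has the form $\la^{+k}$.
\item $\Phi(\mu)+\Phi(\mu^*)=E(\mu)$.
\end{enumerate}
\end{thm}

Condition (3) can be checked without computing any canonical basis vector. It is also satisfied by runners that are neither full nor empty (Example \ref{good}). In the full range we deduce that \eqref{identity} holds for all $\mu$ under inequalities weaker than \eqref{oldbound} (Corollary \ref{numerical}). Like the theorem of \cite{D}, ours is about whole canonical basis vectors, and hence about characteristic zero. For a single coefficient we give only a sufficient condition (Theorem \ref{trunc}).

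Section \ref{sec:def} contains the combinatorial definitions, and Section \ref{sec:fock} the results on Fock spaces that we quote. In Section \ref{sec:add} we factorise the bar involution and show that \eqref{identity} can fail only if it fails to first order at $v=1$. We then evaluate the first-order obstruction using Uglov's level-rank duality. Section \ref{sec:ex} gives consequences and examples.

Several ideas are borrowed. Treating the beads of one runner separately in a wedge product comes from \cite{JM,F09}. Differentiating the bar involution at $v=1$ is due to Ryom-Hansen \cite{RH} and Yvonne \cite{Y06}. Lemma \ref{demazure} is Kashiwara's \cite{K93b}. The two-sided form of the criterion was suggested by the irreducibility criteria of Lapid and M\'inguez \cite{LM}.

\section{Basic definitions}\label{sec:def}

\subsection{$\beta$-numbers and the abacus}
Fix $e\ge2$ and $r\ge1$. A partition $\la$ and a \textbf{charge} $c\in\Z$ determine the set $\{\la_n-n+c\mid n\ge1\}$. A \textbf{display} is an $r$-tuple $(B_1,\dots,B_r)$ of such sets, or equivalently a multipartition together with charges $c_1,\dots,c_r$. The elements of $B_j$ are the \textbf{beads} of component $j$, and the other integers are its \textbf{gaps}. The position $b+et$, where $0\le b<e$, is on \textbf{runner} $b$ at \textbf{level} $t$.

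The \textbf{content} of a node is its column number minus its row number. Its \textbf{residue} is its content plus the charge of its component, modulo $e$. A \textbf{block} is the set of displays with given charges and a given number of nodes of each residue. Writing $t$ for the level of a position, put
\[
L^+(\la)=\sum_{\text{beads}}\max(t,0),\qquad L^-(\la)=\sum_{\text{gaps}}\max(-t,0),\qquad E=L^++L^-,
\]
where the sums are over all components. Moving a bead from level $t$ to level $t'$, possibly in another component, adds $t'-t$ to $E$. Two displays with the same charges lie in the same block if and only if they have the same value of $E$ and the same total number of beads on each runner, counted from a common very negative level.

\subsection{Adding a runner}
Let $\la$ be a display with $e$ runners and $\sigma$ a display with one runner. We write $\la\cup\sigma$ for the display with $e+1$ runners obtained by placing $\sigma$ to the left of runner $0$ in each component, without changing levels. The runner $\sigma$ is \textbf{new} and the others are \textbf{old}. Let $\rho$ be the one-runner display whose beads are at the levels $t\le0$ in every component, and put $\la^+=\la\cup\rho$.

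For a multipartition $\la$ and $k\in\Z^r$, we define $\la^{+k}$ to be $\la^+$, where $\la$ is given the charges $e-k_j$. Its charges are $e+1-k_j$.

This is the operation of \cite{D}. There, component $j$ has $n_j$ beads, $n_j+k_j=a_je+d$ with $d$ independent of $j$, and a runner with $a_j$ beads is inserted to the left of runner $d$. Translating component $j$ by $(1-a_j)e-d$ gives our description. The multicharge changes only by a common shift, which does not affect $v$-decomposition numbers. From now on we work with displays, so that $k$ is recorded in the charges.

\subsection{The statistic $\Phi$ and the display $\mu^*$}\label{phi}
The positions at level $t$ of component $j$ form \textbf{row} $j-1+rt$. The position on runner $b$ in row $R$ has \textbf{index} $b+eR$. This identifies the positions of all the components with $\Z$.

Suppose $r\ge2$ and $a\in\Z/r\Z$. An \textbf{$a$-pair} is a pair of indices $(p-e,p)$ with $p$ in a row congruent to $a$. Read the $a$-pairs in order of increasing $p$. Write an opening bracket if only $p-e$ is a bead, and a closing bracket if only $p$ is a bead. This word is the \textbf{$a$-signature}. Match its brackets in the usual way, and let $\pi_a$ move the bead from $p$ to $p-e$ in every pair giving an unmatched closing bracket.

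The affine symmetric group acts on displays: its generator $s_a$ interchanges rows $R-1$ and $R$ for all $R\equiv a$. It contains the translation $T_M$ which adds $M(r+1-2j)$ to the levels in component $j$.

\begin{defn}\label{defphi}
Choose $M$ with $2M>E(\mu)$ and a reduced expression $T_M^{-1}=s_{a_1}\cdots s_{a_l}$. Set
\[\Phi(\mu)=L^-(\pi_{a_1}\cdots\pi_{a_l}T_M\mu).\]
For $r=1$ this means $\Phi(\mu)=L^-(\mu)$.
\end{defn}

Proposition \ref{minus} shows that the choices do not matter.

A multipartition is \textbf{$e$-multiregular} if no component has $e$ equal non-zero parts. Let $\mu_\reg$ be obtained from $\mu$ by deleting groups of $e$ equal parts until it is $e$-multiregular, keeping the charges. Let $\mathsf m$ be the Mullineux involution on $e$-regular partitions. If $\mu$ has charges $c_j$, then $\mu^*$ is the display with components $\mathsf m(\mu^{(j)}_\reg)$ and charges $e-c_j$. The order of the components is not reversed.

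\section{The Fock space}\label{sec:fock}

\subsection{The canonical basis}
Let $\mathcal F_e$ be the $\Q(v)$-space with basis the displays. For fixed charges, this is the tensor product of level one Fock spaces used in \cite{D,F10}, with the bar involution and canonical basis $G(\mu)=G_e(\mu)$ described in \cite{BK,F10}. We extend $^+$ linearly. Let $F_e$ be the $\Q$-span of the displays and let $g(\mu)\in F_e$ be the value of $G(\mu)$ at $v=1$. We use the following known facts.

\begin{enumerate}
\item[(F1)] We have $d_{\mu\mu}=1$. If $\la\ne\mu$ then $d_{\la\mu}\in v\mathbb N[v]$, and it is zero unless $\la$ is in the block of $\mu$ and is dominated by $\mu$ \cite{U,KT,F10}.
\item[(F2)] Let $M^{(c)}$ be the submodule of a level one Fock space generated by $\varnothing$. The $G(\mu)$ with $\mu$ $e$-multiregular form a basis of $M^{(c_1)}\otimes\dots\otimes M^{(c_r)}$. Also $\overline{\varnothing\otimes x}=\varnothing\otimes\overline x$ \cite[Propositions 3.1 and 4.2]{F10}.
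\item[(F3)] If $|\la^{(j)}|=|\mu^{(j)}|$ for all $j$, then $d_{\la\mu}=\prod_jd_{\la^{(j)}\mu^{(j)}}$ \cite{SW}.
\item[(F4)] For $r=1$, identify partitions with Schur functions, and let $\{g^*(\kappa)\}$ be the basis dual to $\{g(\kappa)\}$. Then $g^*(\kappa)$ is the product of $g^*(\kappa_\reg)$ and a homogeneous polynomial in the power sums $p_e,p_{2e},\dots$. This is the Steinberg--Lusztig tensor product theorem, in the form given in \cite{LT}.
\end{enumerate}

\subsection{Wedge products}\label{wedge}
Uglov's wedge algebra has generators $u_p$, one for each index $p$. The monomials with strictly decreasing indices form a basis. We need three properties of the defining relations, all of which can be read from \cite[Proposition 3.16]{U}.

\begin{enumerate}
\item[(W1)] We have $u_p^2=0$. For $p<q$, the element $u_pu_q-c_{pq}u_qu_p$ is a combination, with coefficients in $(v-v^{-1})\Z[v^{\pm1}]$, of monomials $u_{q'}u_{p'}$ with $p<p'<q'<q$ and $p'+q'=p+q$. The pair $p',q'$ uses the same runners and the same components as $p,q$. In the same component $c_{pq}$ is $-1$ or $-v^{-1}$, and in different components it is $v$ or $1$; in each case the first value applies when the runners are equal.
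\item[(W2)] The relations depend only on the rows of the indices and the relative order of their runners. So the old generators for $e+1$ generate a copy of the algebra for $e$.
\item[(W3)] If $p<q$ are on different runners, then
\[
c_{pq}^{-1}u_pu_q\equiv u_qu_p+(v-v^{-1})\sum_{p'}u_{p'}u_{p+q-p'}\pmod{(v-1)^2}.
\]
The sum is over the $p'$ with $p<p'<q$ that lie on the runner of $p$ and in the component of $q$.
\end{enumerate}
At $v=1$, generators in the same component anticommute and those in different components commute. To get (W3), put $v=1$ in the cofactors of $v-v^{-1}$ in Uglov's rules (R2) and (R4). Two sums remain, and they give the terms with $2p'>p+q$ and with $2p'<p+q$.

The bar involution of the wedge algebra is the semilinear map satisfying
\begin{equation}\label{bar}
\overline{u_{p_1}\cdots u_{p_N}}=(-v)^{\alpha}v^{-\beta}u_{p_N}\cdots u_{p_1}
\end{equation}
for every word, where $\alpha$ counts the pairs of letters in the same component and $\beta$ the pairs on the same runner \cite[\S3]{U}.

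Given a block, discard all levels below a sufficiently negative one, and identify each display with the decreasing product of its remaining beads. Then \eqref{bar} defines the \textbf{twisted} bar involution on $\mathcal F_e$. It has a canonical basis $G^\tw(\mu)$, congruent to $\mu$ modulo $v$. The basis $G(\mu)$ is the limit of this one: on a fixed block,
\begin{equation}\label{limit}
T_MG(\mu)=G^\tw(T_M\mu)\qquad\text{for all sufficiently large }M;
\end{equation}
see \cite[Theorem 5.2]{Y07} and \cite[\S2]{F10}.

\begin{lem}\label{convex}
The span of the displays $\kappa$ with $L^-(\kappa)\ge n$ is also spanned by the $G^\tw(\kappa)$ with $L^-(\kappa)\ge n$.
\end{lem}

\begin{proof}
In (W1), the levels of $p',q'$ lie between those of $p,q$ and have the same sum. So straightening preserves $E$ and, by convexity, cannot increase $L^+$. Hence the given span is stable under the twisted bar involution.
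\end{proof}

\subsection{Operators that move beads between components}\label{operators}
Let $\psi_{j,x}$ act on $F_e$ by inserting a bead at position $x$ of component $j$, with sign $(-1)^{c_1+\dots+c_{j-1}+|\{y\in B_j\mid y>x\}|}$, and by zero if there is already a bead there. Let $\psi^*_{j,x}$ be its transpose. These operators satisfy the Clifford relations. For $(i,m)\ne(j,0)$ define
\[
X_{ij}^m(t)=\sum_{b=0}^{e-1}\psi_{i,b+et}\,\psi^*_{j,b+e(t+m)},\qquad X_{ij}^m=\sum_{t\in\Z}X_{ij}^m(t).
\]
Thus $X_{ij}^m(t)$ moves a bead along its runner from level $t+m$ of component $j$ to level $t$ of component $i$. It decreases $E$ by $m$.

The $X_{ij}^m$ belong to the usual level $e$ action of $\widehat{\mathfrak{gl}}_r$. In particular $[X_{jj}^m,X_{jj}^{-m}]=em$. On the $j$th factor, $X_{jj}^{-m}$ is multiplication by $p_{em}$ for $m>0$. The joint kernel $S_e$ of the $X_{jj}^m$ with $m>0$ is the specialisation of the tensor products in (F2). So it has as a basis the $g(\kappa)$ with $\kappa$ $e$-multiregular.

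Listing the old beads before the new ones gives an isomorphism
\begin{equation}\label{tensor}
F_{e+1}\cong F_e\otimes F_1,\qquad\la\cup\sigma\mapsto\pm\la\otimes\sigma,
\end{equation}
where the sign is that of the reordering. Moves along old runners act on the first factor, and moves along the new runner act on the second.

For $r\ge2$ there is an action of $U_{-v^{-1}}(\widehat{\mathfrak{sl}}_r)$ on $\mathcal F_e$ whose Chevalley generators $\dot e_a,\dot f_a$ commute with the twisted bar involution \cite[\S4]{U}. The operator $\dot e_a$ is the sum over all ways of changing a closing bracket of the $a$-signature into an opening one, with coefficient $(-v)^{N^<}$. The operator $\dot f_a$ makes the opposite changes, with coefficient $(-v)^{-N^>}$. Here $N^<$ (respectively $N^>$) is the number of opening brackets minus the number of closing brackets before (respectively after) the one changed.

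The parities of $N^<$ and $N^>$ give the Clifford signs. So at $v=1$, up to signs depending only on the charges, the $\dot e_a$ are $X^0_{a,a+1}$ for $a\ne0$ and $X^1_{r1}$ for $a=0$, and the $\dot f_a$ are their transposes.

\section{Addition of a runner of arbitrary length}\label{sec:add}

We call a display $\mu$ \textbf{stable} if $G_{e+1}(\mu^+)=G_e(\mu)^+$.

\subsection{The bar involution and addition of a runner}\label{factor}
Fix $\mu$. Let $\BB$ be the block of $\mu^+$, and let $\XX\subseteq\BB$ consist of the $\la^+$ with $\la$ in the block of $\mu$. Choose $M$ large enough for \eqref{limit} to hold on both blocks. In this subsection and the next, indices are taken after applying $T_M$, while levels are the original ones. Increasing $M$, we may assume that in each display of $\BB$
\begin{equation}\label{spaced}
\text{every gap of component $i$ has larger index than every bead of component $j>i$.}
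\end{equation}

For $\nu\in\BB$, let $u_\nu$ be the corresponding finite wedge. Let $u_\nu^\old$ and $u_\nu^\new$ be the decreasing products of its old and its new factors. Let $h(\nu)$ be the sum of the indices in $u^\new_\nu$. Among the pairs consisting of an old and a new factor in the same component, let $\ell(\nu)$ count those in which the old index is smaller, and let $\ell^*(\nu)$ count the rest. An old bead of $\la^+$ at level $t$ belongs to $\max(-t,0)$ pairs of the first kind, so
\begin{equation}\label{ell}
\ell(\la^+)=\text{constant}-L^-(\la)\qquad\text{on }\XX.
\end{equation}

All the following matrices are indexed by $\BB$ and act on column vectors. We write $\ell$ also for the diagonal matrix with entries $\ell(\nu)$, and put $K=(-v)^\ell$. Let $A$ be the matrix of the bar involution. Let $A_0$ be the matrix obtained by applying the bar involution separately to $u_\nu^\old$ and $u_\nu^\new$.

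By (W1), $A_0$ preserves $h$ and the number of new beads in each component. Among the one-runner displays with its numbers of beads, $\rho$ is the only one with the least sum of indices. So $A_0$ has no entries between $\XX$ and $\BB\setminus\XX$. By (W2), its restriction to $\XX$ is the matrix of the bar involution on the block of $\mu$.

\begin{prop}\label{LDU}
There are matrices $P_+$ and $P_-$ over $\Z[v^{\pm1}]$, equal to $1$ at $v=1$, such that $P_+-1$ strictly increases $h$, $P_--1$ strictly decreases $h$, and
\[
A=P_+\,(KA_0K^{-1})\,\overline{P_-}^{\,-1}=P_-\,(K^{-1}A_0K)\,\overline{P_+}^{\,-1}.
\]
\end{prop}

\begin{proof}
Let the columns of $P_-$ and $P_+$ be the expansions of
\[
\xi_\nu=(-v)^{\ell(\nu)}u_\nu^\old u_\nu^\new\qquad\text{and}\qquad\eta_\nu=(-v)^{\ell^*(\nu)}u_\nu^\new u_\nu^\old
\]
respectively. Both vectors equal $u_\nu$ at $v=1$.

Suppose $p<q$, with $p$ old and $q$ new. By (W1) and induction on $q-p$, the element $u_qu_p-c_{pq}^{-1}u_pu_q$ is a combination of products of an old generator followed by a new one, both with indices strictly between $p$ and $q$.

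Use this rule to move the new factors of $u_\nu$ to the right, starting with the smallest. Before moving each one, straighten the old factors standing to its right; their indices remain smaller than its index. While it moves, its index can only decrease, and it stays larger than the indices it has yet to pass. Finally straighten the old and the new factors separately. We obtain $\xi_\nu$ plus a combination of $\xi_\tau$ with $h(\tau)<h(\nu)$. This proves the assertion about $P_-$. Moving the new factors to the left, starting with the largest, proves the assertion about $P_+$.

By \eqref{bar},
\[\overline{\xi_\nu}=(-v)^{\ell^*(\nu)}\,\overline{u_\nu^\new}\;\overline{u_\nu^\old}.\]
Since $A_0$ preserves $\ell+\ell^*$, this says that $A\overline{P_-}=P_+KA_0K^{-1}$. The second factorisation comes from $\overline{\eta_\nu}$ in the same way.
\end{proof}

Put $J=\frac12A'(1)$, and write $J=J_++J_0+J_-$, where the three terms increase, preserve and decrease $h$. For a matrix $Y$, let $Y_0$ denote the part that preserves $h$.

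\begin{lem}\label{second}
We have $P_\pm'(1)=2J_\pm$. The matrix $J_0$ has no entries between $\XX$ and $\BB\setminus\XX$, and
\[[\ell,J_0]=[J_-,J_+]_0.\]
\end{lem}

\begin{proof}
Put $v=\exp z$, and write $(-1)^\ell A_0(-1)^\ell=1+zZ_1+z^2Z_2+\cdots$. The coefficient of $z$ in Proposition \ref{LDU} gives $P'_\pm(1)=2J_\pm$ and $Z_1=2J_0$. This proves the first two claims. The $h$-preserving parts of the coefficients of $z^2$ in the two factorisations are
\[
4(J_+J_-)_0+Z_2+2[\ell,J_0]\qquad\text{and}\qquad4(J_-J_+)_0+Z_2-2[\ell,J_0].
\]
Equating them proves the last claim.
\end{proof}

Differentiating $y=A\overline y$ shows that a bar-invariant vector $y$ over $\Z[v^{\pm1}]$ satisfies
\begin{equation}\label{jantzen}
y'(1)=Jy(1).
\end{equation}
Let $\preceq$ be the partial order on $\BB$ generated by $\tau\prec\nu$ whenever $J_{\tau\nu}\ne0$. If $\tau\ne\nu$ and $d_{\tau\nu}\ne0$, then $d'_{\tau\nu}(1)>0$ by (F1). Hence \eqref{jantzen} and induction give $\tau\prec\nu$. It follows that $A$ is unitriangular for $\preceq$.

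The same is then true of $P_\pm$ and $A_0$. Indeed, Proposition \ref{LDU} is the unique block Gauss factorisation of $A$ with respect to the values of $h$, and block elimination can be carried out inside the incidence algebra of $\preceq$.

\begin{thm}\label{trunc}
Let $\Gamma\subseteq\BB$ be upward closed for $\preceq$, and suppose that $d_{\nu\mu^+}=0$ for all $\nu\in\Gamma\setminus\XX$. Then $d_{\la^+\mu^+}=d_{\la\mu}$ whenever $\la^+\in\Gamma$. Moreover, $L^-(\la)=L^-(\mu)$ if this coefficient is non-zero.
\end{thm}

\begin{proof}
Restrict all vectors and matrices to $\Gamma$. By triangularity, the identities above remain true. Let $y$ be the restriction of $G(\mu^+)$. It is supported on $\XX$, where $h$ is constant. So \eqref{jantzen} gives
\[J_+y(1)=J_-y(1)=0,\qquad y'(1)=J_0y(1).\]
Lemma \ref{second} now gives $[\ell,J_0]y(1)=0$. Therefore $\tilde y=(\ell-\ell(\mu^+))y$ satisfies $\tilde y'(1)=J_0\tilde y(1)$.

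Suppose $\tilde y\ne0$, and take $\nu$ maximal in its support. Then $\nu\ne\mu^+$ and $\tilde y'_\nu(1)=0$. This is impossible, because $\tilde y_\nu$ is a non-zero multiple of a non-zero element of $v\mathbb N[v]$. Thus $\ell$ equals $\ell(\mu^+)$ on the support of $y$, and \eqref{ell} gives the last assertion.

By Proposition \ref{LDU},
\[P_+^{-1}y=KA_0K^{-1}\overline{P_-}^{\,-1}\overline y.\]
Taking the parts with $h=h(\mu^+)$ gives $K^{-1}y=A_0K^{-1}\overline y$. Since $K$ acts on $y$ and $\overline y$ by the same scalar, $y=A_0\overline y$. The restriction $x$ of $G(\mu)^+$ also satisfies $x=A_0\overline x$. The coefficients of $y-x$ lie in $v\Z[v]$, and a maximal non-zero one would be bar-invariant. Hence $y=x$.
\end{proof}

\begin{cor}\label{firstorder}
The following are equivalent: $\mu$ is stable; $G(\mu^+)$ is supported on $\XX$; $(J_++J_-)g(\mu)^+=0$. When they hold, $L^+$ and $L^-$ are constant on the support of $g(\mu)$.
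\end{cor}

\begin{proof}
Theorem \ref{trunc} with $\Gamma=\BB$ gives the equivalence of the first two conditions and the last sentence. The first condition implies the third by \eqref{jantzen}.

Suppose the second condition fails. Take $\nu\notin\XX$ maximal with $d_{\nu\mu^+}\ne0$, and apply Theorem \ref{trunc} to $\Gamma=\{\tau\mid\tau\succ\nu\}$. By \eqref{jantzen}, the coefficient of $\nu$ in $Jg(\mu)^+$ is $d'_{\nu\mu^+}(1)>0$. As $J_0$ does not contribute to this coefficient, the third condition fails.
\end{proof}

\subsection{The first-order obstruction}
We now compute $J_++J_-$. To straighten $\xi_\nu$ and $\eta_\nu$ to first order, we apply (W3) once to each pair $p<q$ consisting of an old and a new bead. Each correction term moves $q$ to $p'$ and $p$ to $q'=p+q-p'$, both within their components. It therefore acts as $\psi_{p'}\psi_q^*\psi_{q'}\psi_p^*$, where we now label the Clifford operators by indices. By Lemma \ref{second},
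\begin{equation}\label{J}
J_++J_-=-\sum\psi_{p'}\psi^*_p\,\psi_{q'}\psi_q^*.
\end{equation}
By \eqref{spaced}, the sum may be taken over the quadruples such that:
\begin{itemize}
\item $p,p'$ are on one runner and $q,q'$ are on another, and exactly one of these runners is new;
\item $q,p'$ are in a component $i$, and $p,q'$ are in a component $j\ge i$;
\item $p+q=p'+q'$ and $p'<q$, and also $p<p'$ if $i=j$.
\end{itemize}
The terms with $q$ new make up $J_-$.

\begin{prop}\label{linear}
The display $\mu$ is stable if and only if, for all $m\ge1$, the vector $g(\mu)$ is killed by
\begin{enumerate}
\item[(a)] $X_{ij}^m(t)$, for all $i,j$ and $-m<t<0$;
\item[(b)] $\sum_{t\ge0}X_{ij}^m(t)$, for $i\ge j$;
\item[(c)] $\sum_{t\le-m}X_{ij}^m(t)$, for $i<j$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{ell}, the isomorphism \eqref{tensor} sends $g(\mu)^+$ to $\pm\tilde g\otimes\rho$, where $\tilde g=(-1)^{L^-}g(\mu)$. A non-zero term of \eqref{J} moves a bead of $\rho$ from a level $t$ to a level $t+m$, with $t\le0<t+m$.

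If $p$ is new, this bead goes from component $j$ to component $i\le j$. An old bead goes from level $t'+m$ of component $i$ to level $t'$ of component $j$, and the condition $p<q'$ says that $t'\ge t$. The accompanying operator on $F_e$ is therefore $\sum_{t'\ge t}X_{ji}^m(t')$.

If $q$ is new, the new bead goes from component $i$ to component $j$, and necessarily $i<j$. The condition $p'<q$ shows that the accompanying operator is $\sum_{t'<t}X_{ij}^m(t')$.

Different moves of $\rho$ give different displays. So by Corollary \ref{firstorder}, stability means that all these operators kill $\tilde g$. Taking differences in $t$ turns them into the operators (a)--(c). Each of these is homogeneous for $L^-$, so it kills $\tilde g$ if and only if it kills $g(\mu)$.
\end{proof}

Consider the Lie algebras
\[
\fa^+=\langle X_{ij}^m\mid i\ge j,\ m\ge1\rangle,\qquad\fa^-=\langle X_{ij}^m\mid i<j,\ m\ge1\rangle.
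\]
Let $F^\pm_n\subseteq F_e$ be the span of the displays with $L^\pm\ge n$, and put
\[V_n^\pm=\{x\in F_e\mid U(\fa^\pm)x\subseteq F_n^\pm\}.\]
These spaces are direct sums of their intersections with the spans of the blocks.

\begin{prop}\label{two}
The display $\mu$ is stable if and only if $g(\mu)\in V^+_{L^+(\mu)}\cap V^-_{L^-(\mu)}$.
\end{prop}

\begin{proof}
For $m\ge1$, the operator $X_{ij}^m(t)$ decreases $L^+$ by $m$ if $t\ge0$, by $t+m$ if $-m<t<0$, and by $0$ if $t\le-m$. The remainder of the decrease $m$ in $E$ falls on $L^-$. So for $i\ge j$, the operators (a) and (b) are exactly the homogeneous parts of $X^m_{ij}$ that decrease $L^+$. For $i<j$, the operators (a) and (c) are exactly those that decrease $L^-$.

Suppose that $g(\mu)$ lies in the intersection. As $L^++L^-$ is constant on the block, both $L^+$ and $L^-$ are constant on the support of $g(\mu)$. All the homogeneous parts just listed must then kill $g(\mu)$, so $\mu$ is stable.

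Conversely, suppose that $\mu$ is stable. Let $N$ be the joint kernel of the operators (a) and (b) with $i\ge j$. The commutator of one of these with $\sum_{t\le-m}X^m_{i'j'}(t)$, where $i'\ge j'$, either vanishes or moves a bead from a positive level to a negative level. In the latter case it is, up to sign, an operator (a) with first subscript at least the second. Hence $\fa^+$ preserves $N$, and it acts on $N$ without changing $L^+$. By Corollary \ref{firstorder} and Proposition \ref{linear}, $g(\mu)\in V^+_{L^+(\mu)}$. The same argument, using (a) and (c) with $i<j$, gives $g(\mu)\in V^-_{L^-(\mu)}$.
\end{proof}

It remains to decide which $g(\kappa)$ lie in $V_n^-$ and in $V_n^+$.

\subsection{The spaces $V_n^-$}
Indices now have their original meaning again. The next lemma is the dual form of the rank one step in Kashiwara's construction of Demazure crystals \cite[\S3.1]{K93b}. We include a proof.

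\begin{lem}\label{demazure}
Let $C$ be a set of displays such that the span $V$ of the $G^\tw(\kappa)$ with $\kappa\in C$ is $\dot f_a$-stable. Then the largest $\dot e_a$-stable subspace of $V$ is spanned by the $G^\tw(\kappa)$ with $\pi_a\kappa\in C$. The same conclusion holds after specialising at $v=1$.
\end{lem}

\begin{proof}
Under $\dot e_a$ and $\dot f_a$, the space $\mathcal F_e$ is a direct sum of finite-dimensional modules spanned by unions of blocks. We work in one of these.

The transposes $\mathsf F$ of $\dot e_a$ and $\mathsf E$ of $\dot f_a$ give the standard action of $U_{-v}(\mathfrak{sl}_2)$ on a sum of tensor powers of the two-dimensional module. The displays therefore form a lower crystal basis at $v=0$; let $\mathcal L$ be its lattice. The number $\varepsilon(\kappa)$ counts the unmatched closing brackets, and $\pi_a\kappa$ is the highest element of the string through $\kappa$. The basis $G^*(\kappa)$ dual to $G^\tw(\kappa)$ is a lower global basis, and $G^\tw(\kappa)$ is the corresponding upper global basis. By \cite[Lemma 5.1.1]{K93a},
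\begin{equation}\label{perfect}
\dot e_a^{(\varepsilon(\kappa))}G^\tw(\kappa)=G^\tw(\pi_a\kappa),\qquad\dot e_a^{\,\varepsilon(\kappa)+1}G^\tw(\kappa)=0.
\end{equation}

The largest $\dot e_a$-stable subspace $V'$ of $V$ is the submodule generated by $V\cap\ker\dot e_a$. By \eqref{perfect}, this intersection has as a basis the $G^\tw(\kappa)$ with $\kappa\in C$ and $\varepsilon(\kappa)=0$. So the annihilator $N$ of $V'$ is a submodule of dimension $|C'|$, where $C'=\{\kappa\mid\pi_a\kappa\notin C\}$. It contains $G^*(\pi_a\kappa)$ for each $\kappa\in C'$. Applying Kashiwara operators and comparing dimensions, we see that the image of $N\cap\mathcal L$ in $\mathcal L/v\mathcal L$ is the span of $C'$.

We show that $G^*(\kappa)\in N$ for $\kappa\in C'$, by downward induction on $n=\varepsilon(\kappa)$. By \eqref{perfect}, $N$ contains
\[
\mathsf F^{(n)}G^*(\pi_a\kappa)=G^*(\kappa)+\sum_{\varepsilon(\tau)>n}b_\tau G^*(\tau),
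\]
where the $b_\tau$ are bar-invariant Laurent polynomials. By induction we may subtract the terms with $\tau\in C'$. If any term of the sum remains, multiply by the least non-negative power of $v$ that brings the vector into $\mathcal L$. Its reduction modulo $v$ then involves an element outside $C'$, a contradiction. So $N$ is spanned by the $G^*(\kappa)$ with $\kappa\in C'$, which proves the first assertion.

At $v=1$, the largest stable subspace contains the specialisation of $V'$. It has the same dimension, by the same count using \eqref{perfect}.
\end{proof}

\begin{prop}\label{minus}
The number $\Phi(\kappa)$ is independent of the choices in Definition \ref{defphi}. The space $V_n^-$ is spanned by the $g(\kappa)$ with $\Phi(\kappa)\ge n$.
\end{prop}

\begin{proof}
For $r=1$ this is Lemma \ref{convex}, so assume $r\ge2$. Let $\mathsf e_a,\mathsf f_a$ be the operators $X_{ij}^m$ that correspond to $\dot e_a,\dot f_a$ at $v=1$, and let $\fn$ be the Lie algebra generated by the $\mathsf f_a$. Its real root vectors are the $X_{ij}^m$ with $i\ne j$ that increase the row of a bead. It preserves $F_n^-$.

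The usual lift of $s_a$ to this representation of $\widehat{\mathfrak{sl}}_r$ interchanges rows as in Section \ref{phi}, up to a sign depending only on the charges. Such signs do not affect the subspaces below. For $w$ in the affine symmetric group put
\[V(w)=\{x\in F_e\mid wU(\fn)x\subseteq F_n^-\}.\]

Suppose $ws_a>w$. Write $\fn=\Q\mathsf f_a\oplus\mathfrak m$, where $\mathfrak m$ is the sum of the other root spaces; it is normalised by $s_a$. Since $w\mathsf f_aw^{-1}\in\fn$, we have $V(w)=\{y\mid wU(\mathfrak m)y\subseteq F_n^-\}$. Also
\[ws_aU(\fn)=wU(\mathfrak m)\,\Q[\mathsf e_a]\,s_a.\]
Thus $s_aV(ws_a)$ is the largest $\mathsf e_a$-stable subspace of $V(w)$. This subspace is an $\mathfrak{sl}_2$-submodule, so it is $s_a$-stable and equals $V(ws_a)$.

Over $\Q(v)$, the space in Lemma \ref{convex} is stable under every $\dot f_b$. This property passes to the largest $\dot e_a$-stable subspace, by the commutation relations. So we may apply Lemma \ref{demazure} repeatedly. For a reduced expression $w=s_{a_1}\cdots s_{a_l}$, we find that $V(w)$ is spanned by the specialisations of the $G^\tw(\tau)$ with
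\begin{equation}\label{string}
L^-(\pi_{a_1}\cdots\pi_{a_l}\tau)\ge n.
\end{equation}
In particular, the left side of \eqref{string} depends only on $w$ and $\tau$.

Now let $x$ lie in the span of a block on which $E=E_0$, and take $w=T_M^{-1}$ with $2M>E_0$. Then $T_Mx\in V(w)$ if and only if $U(w\fn w^{-1})x\subseteq F_n^-$. The algebra $w\fn w^{-1}$ is the direct sum of two subalgebras. One involves only operators $X_{ij}^m$ with $m\le0$, and so preserves $F_n^-$. The other is spanned by the $X_{ij}^m$ with $i<j$ and $1\le m<2M(j-i)$. The remaining operators $X^m_{ij}$ in $\fa^-$ have $m>E_0$, so they kill $U(\fa^-)x$. By the PBW theorem,
\[T_Mx\in V(T_M^{-1})\iff x\in V_n^-.\]
Together with \eqref{limit} and \eqref{string}, this proves the proposition for large $M$.

Finally, let $2M>E(\kappa)$. The lengths add in $T_{M+1}^{-1}=T_M^{-1}T_1^{-1}$. Apply the operators $\pi_a$ for a reduced expression of $T_1^{-1}$ to $T_{M+1}\kappa$. At each step, the later row of each pair comes from level $t$ of a component $i$ of $\kappa$, and the earlier row from level $t+m$ of a component $j>i$, with $m\ge2M$. An opening bracket would give a bead at level $t+m$ and a gap at level $t$ in $\kappa$, forcing $E(\kappa)\ge m$. So there are none, and each $\pi_a$ acts as $s_a$. The result is $T_M\kappa$. Hence $M$ and $M+1$ give the same value of $\Phi(\kappa)$.
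\end{proof}

\subsection{The spaces $V_n^+$: multiregular case}

\begin{prop}\label{plusreg}
The space $V_n^+\cap S_e$ is spanned by the $g(\kappa)$ with $\kappa$ $e$-multiregular and $\Phi(\kappa^*)\ge n$.
\end{prop}

\begin{proof}
Let $\omega$ replace each $B_j$ by $\{e-1-x\mid x\notin B_j\}$. This conjugates each component and changes its charge from $c_j$ to $e-c_j$. It negates levels, so it interchanges $L^+$ and $L^-$.

Up to signs depending only on the charges, $\omega$ conjugates $\psi_{j,x}$ to $(-1)^x\psi^*_{j,e-1-x}$, and hence $X_{ij}^m$ to $X_{ji}^m$. For $x\in S_e$, the PBW theorem allows us to omit the diagonal operators $X^m_{jj}$ from $U(\fa^+)x$. Therefore $x\in V_n^+$ if and only if $\omega x\in V_n^-$. By Proposition \ref{minus}, it is enough to show that $\omega g(\kappa)=g(\kappa^*)$ for $e$-multiregular $\kappa$.

There is a $\Q(v)$-linear isomorphism $\theta_j\colon M^{(c_j)}\to M^{(e-c_j)}$ that fixes $\varnothing$ and intertwines the generators $f_i$ and $f_{-i}$ of $U_v(\widehat{\mathfrak{sl}}_e)$. It sends $G(\la)$ to $G(\mathsf m(\la))$, by the crystal description of the Mullineux map; see \cite{LLT}. At $v=1$ it is conjugation of partitions.

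The map $\theta=\theta_1\otimes\dots\otimes\theta_r$ also intertwines $f_i$ and $f_{-i}$. The tensor product is generated under the $f_i$ by the vectors $\varnothing\otimes x$. So (F2) and induction on $r$ show that $\theta$ commutes with the bar involution. Now $G(\kappa)$ is the unique bar-invariant vector congruent to $\bigotimes_jG(\kappa^{(j)})$ modulo the $v\Z[v]$-span of such tensors. Hence $\theta G(\kappa)=G(\kappa^*)$, and we put $v=1$.
\end{proof}

\subsection{The spaces $V_n^+$: general case}
We pass to arbitrary multipartitions by adding an auxiliary, very short runner.

\begin{lem}\label{based}
The space $V_n^+$ is spanned by the vectors $g(\kappa)$ that it contains.
\end{lem}

\begin{proof}
Write $V=V_n^+$, and let $\widehat V$ be the corresponding space for $e+1$ runners. Let $x\in V$ be supported on one block, on which $E=E_0$. Choose $N>2E_0$. Let $\sigma$ be the one-runner display with beads at the levels $t\le-N$ in every component, and put $\kappa^\#=\kappa\cup\sigma$.

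After adding $N$ to all levels, $\kappa^\#$ is an instance of the operation $^+$. So the earlier results apply to the block $\BB$ containing the $\kappa^\#$, with $\XX$ the set of these displays. Let $h_0$ be the value of $h$ on $\XX$.

If $\la\cup\tau\in\BB$, then $E(\la)+E_N(\tau)=E_0$, where $E_N$ denotes $E$ computed after adding $N$ to all levels. Thus every new bead has level at most $E_0-N<-E_0$, and every old gap has level at least $-E_0$. A term of $J_-$ in \eqref{J} needs an old gap $p'$ preceding a new bead $q$ in the same component. Hence $J_-=0$.

It follows from Lemma \ref{second} that $\mathcal Y=\XX\cup\{\nu\mid h(\nu)>h_0\}$ and $\mathcal Y\setminus\XX$ are both downward closed for $\preceq$. In particular, $\la^\#\preceq\nu\preceq\kappa^\#$ implies $\nu\in\XX$. Theorem \ref{trunc} with $\Gamma=\{\nu\mid\nu\succeq\la^\#\}$ gives $d_{\la^\#\kappa^\#}=d_{\la\kappa}$.

Let $\operatorname{pr}\colon F_e\otimes F_1\to F_e$ take the coefficient of $\sigma$. The sign in \eqref{tensor} is constant on $\XX$, so
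\begin{equation}\label{pr}
\operatorname{pr}g(\kappa^\#)=\pm g(\kappa),\qquad\operatorname{pr}g(\nu)=0\quad(\nu\in\mathcal Y\setminus\XX).
\end{equation}

Next, suppose that $y\in\widehat V$ is supported on $\BB$. All the new beads occurring in $U(\fa^+)y$ have negative levels and do not contribute to $L^+$. Thus $U(\fa^+)y\subseteq F_n^+\otimes F_1$. Writing $U=U(\fa^+)$, we have $U\otimes1\subseteq(1\otimes U)\Delta(U)$. Therefore $y\in V\otimes F_1$, and $\operatorname{pr}y\in V$.

Now consider the finite sum
\[
\hat x=\exp\Bigl(-\sum_{j}\sum_{m\ge1}\frac1mX_{jj}^m\otimes X_{jj}^{-m}\Bigr)(x\otimes\sigma).
\]
It is supported on $\mathcal Y$, and $\operatorname{pr}\hat x=x$. On $F_1$ we have $[X_{jj}^m,X_{jj}^{-m}]=m$ and $X_{jj}^m\sigma=0$ for $m\ge1$. So $\hat x$ is killed by each $X_{jj}^m\otimes1+1\otimes X_{jj}^m$ with $m\ge1$; that is, $\hat x\in S_{e+1}$. Also $\hat x\in V\otimes F_1$, and $V\otimes F_1\subseteq\widehat V$ because $L^+(\la\cup\tau)\ge L^+(\la)$.

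By Proposition \ref{plusreg} for $e+1$, the vector $\hat x$ is a combination of vectors $g(\nu)\in\widehat V$. These have $\nu\in\mathcal Y$, since $\mathcal Y$ is downward closed. Applying $\operatorname{pr}$ and \eqref{pr} expresses $x$ as a combination of vectors $g(\kappa)\in V$.
\end{proof}

\begin{prop}\label{plus}
The space $V_n^+$ is spanned by the $g(\kappa)$ with $\Phi(\kappa^*)\ge n$.
\end{prop}

\begin{proof}
Write $V=V_n^+$. By Proposition \ref{plusreg} and Lemma \ref{based}, we must show that $g(\kappa)\in V$ if and only if $g(\kappa_\reg)\in V$.

Suppose $g(\kappa)\in V$. By (F4), there is a homogeneous polynomial $D_j$ in the $X_{jj}^m$, $m\ge1$, such that $g(\kappa^{(j)}_\reg)$ has coefficient $1$ in $D_jg(\kappa^{(j)})$. By (F1) and (F3), each $g(\la)$ is $\bigotimes_jg(\la^{(j)})$ plus displays whose vectors of component sizes are lexicographically smaller. Hence $g(\kappa_\reg)$ has coefficient $1$ in $D_1\cdots D_rg(\kappa)$. This vector lies in $V$, so $g(\kappa_\reg)\in V$ by Lemma \ref{based}.

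For the converse we count. The identity and the $X_{ij}^m$ with $i\ge j$ span a Lie algebra $\mathfrak c$. It is the sum of $\fa^+$ and the subalgebra spanned by the identity and the operators with $m\le0$. The latter preserves $F_n^+$. By the PBW theorem, $V$ is the largest $\mathfrak c$-submodule of $F_n^+$. In particular it is stable under all the $X_{jj}^m$ with $m\ne0$, and so
\[V\cong(V\cap S_e)\otimes\Q[X_{jj}^{-m}\mid1\le j\le r,\ m\ge1].\]
Fix the charges and grade by the number of nodes. The generating function of $V$ is that of $V\cap S_e$ multiplied by $\prod_{m\ge1}(1-z^{em})^{-r}$. This is also the generating function of $\{\kappa\mid g(\kappa_\reg)\in V\}$. So the inclusion already proved is an equality.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
For every display $\mu$ we have $\Phi(\mu)\le L^-(\mu)$ and $\Phi(\mu^*)\le L^+(\mu)$. The following are equivalent.
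\begin{enumerate}
\item $G_{e+1}(\mu^+)=G_e(\mu)^+$.
\item Every display occurring in $G_{e+1}(\mu^+)$ has the form $\la^+$.
\item $\Phi(\mu)+\Phi(\mu^*)=E(\mu)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Propositions \ref{minus} and \ref{plus}, $g(\mu)\in V_n^-$ if and only if $n\le\Phi(\mu)$, and $g(\mu)\in V_n^+$ if and only if $n\le\Phi(\mu^*)$. As $\mu$ occurs in $g(\mu)$, the two inequalities follow. Condition (3) says that both are equalities, which is equivalent to (1) by Proposition \ref{two}. Conditions (1) and (2) are equivalent by Corollary \ref{firstorder}.
\end{proof}

\section{Consequences and examples}\label{sec:ex}

We return to multipartitions and the parameter $k$. First we recover the theorem of \cite{D}, with smaller bounds and without multiregularity.

\begin{cor}\label{numerical}
Let $\mu$ be any $r$-multipartition. Then \eqref{identity} holds if
\[
k_j\ge\sum_{t\le j}\mu^{(t)}_1\quad\text{for all }j,\qquad k_j-k_i\ge\sum_{i<t\le j}\mu^{(t)}_1-e\quad\text{for all }i<j.
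\]
\end{cor}

\begin{proof}
Take indeterminates $z_x$ indexed by $x\in\Z/e\Z$. Consider the operator that adds a vertical strip to each component in all possible ways, weighting each added node of residue $x$ by $z_x$. It is induced by the linear map sending position $x$ to position $x$ plus $z_{x+1}$ times position $x+1$. This map is periodic and is the same in all components. Hence the operator, and each of its coefficients, commutes with $X_{ij}^m$ for $i\ne j$.

Define vectors $y_r,\dots,y_1$ recursively, with $y_i$ involving components $i,\dots,r$. Start from $\varnothing\otimes y_{i+1}$, or from $\varnothing$ if $i=r$. For each column of $\mu^{(i)}$, from left to right, apply the coefficient given by the residues of that column. The result is $y_i$.

The vector $y_1$ is supported on the block of $\mu$. The display $\mu$ occurs in it, and is maximal in its support for dominance. This follows component by component from the fact that $s_\la$ is the dominant term of the elementary symmetric function $e_{\la'}$.

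In every term of $y_i$, the first row of component $j$ has length at most $\sum_{i\le t\le j}\mu_1^{(t)}$. The first set of inequalities therefore gives $L^+=0$ on the support of $y_1$. The second shows that $X_{ij}^m(\varnothing\otimes y_{i+1})=0$ for $j>i$ and $m\ge1$, since each target position is already occupied. By induction, $\fa^-y_1=0$.

Thus $y_1\in V^-_{E(\mu)}$. Since $g(\mu)$ occurs in $y_1$, Proposition \ref{minus} gives $\Phi(\mu)\ge E(\mu)$. Now apply Theorem \ref{main}.
\end{proof}

For $r=1$ the criterion takes a simple form. For $e$-regular partitions it is closely related to the results of Fayers \cite{F09}, who compares the values of his statistic on $\mu$ and $\mathsf m(\mu)'$.

\begin{cor}\label{levelone}
For a partition $\mu$ and $k\in\Z$, the identity \eqref{identity} holds if and only if $\mu$ and $\mathsf m(\mu_\reg)'$ have the same number of nodes with content in $\{k,k+e,k+2e,\dots\}$.
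\end{cor}

\begin{proof}
With charge $e-k$, the number of such nodes of $\la$ is $L^+(\la)-L^+(\varnothing)$. Also $\Phi(\mu)=L^-(\mu)$ and $\Phi(\mu^*)=L^+(\mathsf m(\mu_\reg)')$.
\end{proof}

For instance, if $e=2$ and $\mu=(3,1)$, then \eqref{identity} holds for every integer $k$ except $0$ and $2$.

\begin{exe}\label{good}
Let $e=r=2$, $\mu=((1),(3,1))$ and $k=(1,1)$. Then
\[B_1=\{1,-1,-2,\dots\},\qquad B_2=\{3,0,-2,-3,\dots\},\]
so $L^+(\mu)=L^-(\mu)=1$. Take $M=2$ and $T_2^{-1}=s_1s_0s_1s_0$. We have $B_2-2m\subseteq B_1$ for all $m\ge1$, so the first three operators $\pi_a$ simply interchange rows. The last one does not change levels. Hence $\Phi(\mu)=1$.

The Mullineux map is trivial for $e=2$, so $\mu^*=\mu$ and condition (3) holds. From the vector $G_2(\mu)$ computed in \cite{D} we obtain, for equal charges,
\begin{align*}
G_3(((1),(4,1^2)))={}&((1),(4,1^2))+v\,((1),(3,2,1))+v^2((1),(3,1^3))\\
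&+v^2(\varnothing,(4,2,1))+v^3(\varnothing,(4,1^3))+v^4(\varnothing,(3,2,1^2)).
\end{align*}
The runner inserted in the second component is neither full nor empty, and \eqref{oldbound} would require $k_2\ge5$.
\end{exe}

\begin{exe}
Let $e=r=2$, $\mu=((1),\varnothing)$ and $k=(2,0)$. Then $L^+(\mu)=0$ and $L^-(\mu)=1$. Take $M=1$ and $T_1^{-1}=s_1s_0$, so that
\[T_1\mu=(\{2,0,-1,\dots\},\{-1,-2,\dots\}).\]
Its $0$-signature is one matched pair, and its $1$-signature is two opening brackets. So no bead moves and $\Phi(\mu)=0$. Therefore \eqref{identity} fails, although $k_j\ge\mu^{(j)}_1$ for both $j$. Indeed,
\[G_2(\mu)=((1),\varnothing)+v(\varnothing,(1)),\qquad G_3(\mu^{+k})=((1^2),\varnothing)+v((1),(1)),\]
whereas $(\varnothing,(1))^{+k}=(\varnothing,(2))$.
\end{exe}

\begin{rmk}\label{firstineq}
For $r\ge2$, the hypotheses displayed in the October 2023 version of \cite{D} do not include $k_1\ge\mu_1^{(1)}$. Some such condition is needed, and we have regarded it as part of the assumption that the runners are long. For example, take $e=2$, $\mu=((2),\varnothing)$, $k_1=1$ and any $k_2$. By (F3), $((1^2),\varnothing)$ occurs in $G_2(\mu)$. Its value of $L^+$ differs from that of $\mu$, so \eqref{identity} fails by Corollary \ref{firstorder}.
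\end{rmk}

\end{document}
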